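\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\title{Del Pezzo surfaces with irregularity over a given field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
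\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
For each field $k$ of characteristic $p>0$, we determine the pairs formed by the degree $K_X^2$ and the irregularity $h^1(X,\OO_X)>0$ of a Gorenstein del Pezzo surface $X$ over $k$. If $X$ is only assumed reduced, the sole restriction is that $p-1$ divides the irregularity. If $X$ is normal, the answer is an explicit list depending on $p$ and $[k:k^p]$, and we decide which of its entries are attained by regular surfaces and which by non-regular ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Del Pezzo surfaces over imperfect fields}
Consider a fibration over an $r$-dimensional variety over a perfect field of characteristic $p$. Its generic fibre is defined over a field $k$ with $[k:k^p]=p^r$. We call $r\in\{0,1,\ldots,\infty\}$ the \emph{$p$-degree} of $k$. When $r>0$, a normal $k$-variety may become non-normal or non-reduced over $\bar k$, and vanishing theorems that hold over $\bar k$ can fail for it. The extent of this failure depends on the field. We describe it exactly for the cohomology of the structure sheaf of a del Pezzo surface, in the terminology of Maddock \cite{mad}.

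\begin{definition}
A \emph{del Pezzo scheme} over $k$ is a projective Gorenstein $k$-scheme $X$ of dimension $2$ such that $H^0(X,\OO_X)=k$ and $\omega_X^{-1}$ is ample. If $X$ is integral, it is a \emph{del Pezzo surface}. Its \emph{type} is the pair $(d,q)$, where $d=K_X^2$ is the \emph{degree} and $q=h^1(X,\OO_X)$ is the \emph{irregularity}.
\end{definition}

\subsection{New results}
The main theorem of \cite{mad} gives regular del Pezzo surfaces of types $(1,1)$ and $(2,1)$ over two particular fields. It also states an inequality between $d$ and $q$ for surfaces that are normal local complete intersections (l.c.i.). We give necessary and sufficient conditions on $(d,q)$ over every field, both with and without those two hypotheses.

\medskip
\noindent\textbf{Main Theorem.}
{\itshape Let $k$ be a field of characteristic $p>0$ and $p$-degree $r$, and let $d,q$ be positive integers.
\begin{enumerate}
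\item A reduced del Pezzo scheme of type $(d,q)$ exists over $k$ if and only if $p-1$ divides $q$. It can then be chosen geometrically integral and non-normal.
\item A normal del Pezzo surface of type $(d,q)$ exists over $k$ only if $(p,d,q)$ appears in the table below. The last two columns give the necessary and sufficient condition for the existence of a regular one, and of a normal non-regular one. Whenever such a surface exists, it can be chosen l.c.i.
\end{enumerate}}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ll|c|c}
p & (d,q) & & \text{regular} & \text{normal, not regular}\\ \hline
3 & (3^n,\,1+3^{n-1}) & n\ge1 & r\ge n+1 & \text{never}\\
2 & (2^n,\,1+2^{n-1}) & n\ge1 & r\ge n+1 & \text{never}\\
2 & (2^n,\,1+2^{n-2}) & n\ge2 & r\ge n+2 & r\ge n+1\\
2 & (2^n,\,1) & n\ge2 & r\ge n & r\ge n\\
2 & (2,1) & & r\ge1 & r\ge2\\
2 & (1,1) & & r\ge2 & r\ge1
\end{array}
\]

We deduce optimal bounds, as well as the smallest $p$-degrees that allow surfaces like the two in \cite{mad}. Those were constructed in $p$-degrees $3$ and $4$.

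\medskip
\noindent\textbf{Corollary.}
{\itshape
\begin{enumerate}
\item A normal del Pezzo surface over $k$ with $q>0$ satisfies
\[ d\le p^r \qquad\text{and}\qquad q\le 1+p^{r-2}. \]
For finite $r$, the first bound is attained when $p=2$ and $r\ge1$, and the second when $p\le 3$ and $r\ge2$.
\item If such a surface is geometrically reduced, then $p=2$ and its type is $(1,1)$ or $(2,1)$.
\item Let $p=2$. A regular, geometrically integral del Pezzo surface of type $(1,1)$, resp.\ $(2,1)$, exists over $k$ if and only if $r\ge2$, resp.\ $r\ge1$. A regular, geometrically non-reduced one of type $(2,1)$ exists if and only if $r\ge3$.
\end{enumerate}}

\subsection{The classification over an algebraically closed field}
Over an algebraically closed field, Hidaka and Watanabe \cite{hw} prove that normal del Pezzo surfaces have $q=0$. Reid \cite{rei} classifies the reduced non-normal del Pezzo schemes over such a field and finds that $p-1$ divides $q$ \cite[4.11]{rei}. The examples in Main Theorem~(1) are his.

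The divisibility over imperfect fields does not follow from Reid's by base change, because $X_{\bar k}$ may be non-reduced, and non-reduced del Pezzo schemes have arbitrary irregularity (Remark~\ref{rem-nonreduced}). We use his description of the conductor, but work over $k$ itself. The derivation that governs the gluing may then act nontrivially on fields of constants, and we control it by a valuation-theoretic congruence (Lemma~\ref{lem-local}).

\subsection{Prior examples and bounds}
Schr\"oer \cite{sch} constructs a normal, non-regular del Pezzo surface of type $(1,1)$ over every imperfect field of characteristic $2$. Maddock \cite{mad} gives the first regular examples, and asks whether there are any with $r\le2$. Bernasconi and Martin \cite[Thm.~1.1]{bm} show that a geometrically integral, normal, l.c.i.\ del Pezzo surface with $q>0$ has $(p,d,q)=(2,1,1)$, $(2,2,1)$ or $(3,1,2)$. Whether the second triple occurs for a regular surface is asked in \cite[\S2]{ber}. The Corollary answers both questions positively and excludes the third triple.

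The closest earlier work is that of Tanaka \cite{tan26}, which concerns regular surfaces. He proves that if $q>0$, then $(q-1)/d$ is $0$, $1/4$ or $1/2$ with $p=2$, or $1/3$ with $p=3$. Together with the bound $d\le\max\{9,2^{2r+1}\}$ of \cite{tan24}, this gives $q\le1+\frac12\max\{9,2^{2r+1}\}$. For each of the four ratios he constructs examples of unbounded degree, so the existence statements in our regular column overlap with his. For instance, his examples realize our first row for $n\ge3$. He also points out that \cite[Lem.~1.1.3]{mad} is incorrect, and his examples violate the inequality $q\ge d(p^2-1)/6$ that was deduced from it. The Main Theorem replaces that inequality.

One entry of the table, the regular surface of type $(2,1)$ with $r=1$, is incompatible with \cite[Thm.~14.1]{fs}. Remark~\ref{rem-fs} explains this and gives an equation for the surface.

\subsection{A brief outline}
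In \S\ref{sec-normal} we cover a normal del Pezzo surface with irregularity by a plane or a quadric, and deduce that the conditions in the table are necessary. In \S\ref{sec-tools} we discuss quotients by derivations, together with a construction that passes from $n$ to $n+1$ in each row. This reduces existence to eight examples, which are given in \S\ref{sec-examples}. Main Theorem~(1) is proved in \S\ref{sec-nonnormal}.

\medskip
\begin{center}{\sc Notation}\end{center}
\begin{itemize}
\renewcommand{\labelitemi}{$\cdot$}
\item $k$ is a field of characteristic $p>0$ and $p$-degree $r$. Varieties are integral.
\item $k_W:=H^0(W,\OO_W)$ for a proper variety $W$, and $k(W)$ is its function field.
\item Dimensions, Euler characteristics, degrees and intersection numbers are taken over $k$ unless another field is named.
\item Sheaves are identified with their direct images under finite morphisms.
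\item In \S\ref{sec-normal} and \S\ref{sec-nonnormal}, $\OO(1)$ denotes $\omega_X^{-1}$ and its pull-backs.
\item A finite morphism $T\to X$ has \emph{height one} if $\OO_T^p\subseteq\OO_X\subseteq\OO_T$. When $k_X=k$, this gives $k\subseteq k_T\subseteq k^{1/p}$, so $[k_T:k]$ is a power of $p$ not exceeding $p^r$.
\item A \emph{zero} of a derivation with values in a line bundle is a point at which all of its values vanish.
\end{itemize}

\section{Numerical restrictions on normal del Pezzo surfaces}\label{sec-normal}

The goal of this section is to show that the conditions of Main Theorem~(2) are necessary. As in \cite{mad,bm,tan26}, we use Ekedahl's inseparable covers. For a non-regular surface the cover may be non-normal, and Lemma~\ref{lem-nonnormal-torsor} treats that case.

On a del Pezzo scheme $X$, Serre duality gives $H^2(X,\OO_X)=0$ and shows that the quadratic polynomial $\chi(\OO_X(j))$ is invariant under $j\mapsto-1-j$. Hence
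\begin{equation}\label{eq-rr}
\chi(\OO_X(j))=1-q+\tfrac12 j(j+1)d .
\end{equation}

\subsection{Surfaces of minimal degree}

\begin{theorem}[Patakfalvi--Waldron, Tanaka]\label{thm-pw}
Let $N$ be a normal projective variety, let $Y$ be the normalization of $(N\times_{k_N}\bar k)_\red$, and let $\pi:Y\to N$ be the natural map. Then $K_Y+(p-1)E\sim\pi^*K_N$ for an effective Weil divisor $E$. If $N$ is not geometrically normal over $k_N$, then $E\ne0$.
\end{theorem}
\begin{proof}
See \cite[Thm.~1.1]{pw} and \cite[Thm.~4.2]{tan18}.
\end{proof}

The next lemma is a variant of \cite[\S1]{rei} and \cite[Thm.~4.1]{pw}.

\begin{lemma}\label{lem-index}
Let $W$ be a reduced projective Gorenstein scheme of pure dimension $2$ with $\omega_W\cong\OO_W(-tH)$, where $H$ is an ample Cartier divisor and $t\ge1$ is an integer. Let $N$ be a component of its normalization and $C\subseteq N$ the conductor.
\begin{enumerate}
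\item If $t\ge3$, then $t=3$, $C=0$ and $(N,H)\cong(\P^2_{k_N},\OO(1))$.
\item If $t=2$ and $C\ne0$, then $(N,H)\cong(\P^2_{k_N},\OO(1))$ and $C$ is a line.
\item If $t=1$, $C\ne0$ and $p\ge3$, then $\OO_N(-C)$ has no cohomology, and $H$ embeds $C$ as a conic in $\P^2_{k_N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality the conductor ideal is $\omega_N(tH)$, so $C$ is a Weil divisor with $K_N+C\sim-tH$. In the notation of Theorem~\ref{thm-pw}, put $\Delta:=\pi^*C+(p-1)E$. Then $K_Y+\Delta\sim-tH$, and in each case $(K_Y+H).H<0$. Intersections on $Y$ are taken over $\bar k$.

Let $S$ be the minimal resolution of $Y$. By the cone theorem, $K_S+H$ is negative on a $K_S$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, as $H$ is positive on all such curves. So either $S=\P^2$ and $H$ has degree at most $2$, or $S$ is a $\P^1$-bundle over a curve of genus $g$ and $H$ has degree $1$ on the fibres. In the latter case $2g-2=(K_S+H).H<0$, so $g=0$. Thus $H$ embeds $Y$ as a plane, a Veronese surface, or a rational normal scroll or cone. In particular $H^1(Y,jH)=0$ for all $j$, and $(K_Y+H).H=-2$, that is,
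\[ \Delta.H=2-(t-1)H^2 . \]

In case (1) this forces $t=3$, $H^2=1$ and $\Delta=0$. In case (2) it forces $H^2=\pi^*C.H=1$ and $E=0$. In case (3) it forces $\pi^*C.H=2$ and $E=0$. So $N\times_{k_N}\bar k=Y$ in all cases, and (1) and (2) follow. In case (3), Serre duality and $(K_Y+H).H<0$ show that $\OO_N(-C)=\omega_N(H)$ has no cohomology. They also give $H^1(C,\OO_C(H))=0$. Over $k_N$ the curve $C$ therefore has degree $2$, and $\chi(\OO_C)=1$ and $h^0(C,\OO_C(H))=3$.
\end{proof}

\subsection{Inseparable covers}\label{sec-torsors}
We recall the construction of \cite[\S1]{eke}; see also \cite[Prop.~1.1.2]{mad}. Let $W$ be a projective Gorenstein variety with a line bundle $\OO(1)$. Let $\xi=(\xi_{ij})\in H^1(W,\OO(-m))$ be killed by Frobenius, say $\xi_{ij}^p=g_i-g_j$. The equations $u_i^p=g_i$ and $u_i-u_j=\xi_{ij}$ define an $\alpha_{\OO(-m)}$-torsor $f:Z\to W$. It is flat of degree $p$ and height one, and it has the following properties.
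\begin{enumerate}[(T1)]
\item $Z$ is Gorenstein and $\omega_Z\cong f^*\omega_W(-m(p-1))$.
\item $\OO_Z$ has a filtration with quotients $\OO_W(im)$ for $0\le i<p$. For $p=2$, the extension $0\to\OO_W\to\OO_Z\to\OO_W(m)\to0$ has class $\xi$.
\item If $W$ is normal and $\xi\ne0$, then $Z$ is integral.
\item The operators $\partial/\partial u_i$ glue to a derivation $\theta$ of degree $m$ of $\bigoplus_j\OO_Z(j)$, with $\theta^p=0$ and kernel $\bigoplus_j\OO_W(j)$. The derivation $\theta:\OO_Z\to\OO_Z(m)$ has no zeros.
\end{enumerate}

Suppose $p=2$, let $A\subseteq B$ be corresponding local rings of $W$ and $Z$, and trivialize $\OO(1)$ over $A$. Then $B=A\oplus Au$ and $\theta(a_0+a_1u)=a_1$, so
\begin{equation}\label{eq-ideal}
\m_AB=\{b\in\m_B:\theta(b)\in\m_B\}.
\end{equation}
By flatness, this ideal and $\m_A$ have the same minimal number of generators.

In the next two lemmas, $X$ is a normal del Pezzo surface of type $(d,q)$ with $q>0$ and $p=2$. We let $Z\to X$ be the torsor of a nonzero class in $H^1(X,\OO(-1))$ killed by Frobenius, so that $\omega_Z\cong\OO_Z(-2)$.

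\begin{lemma}\label{lem-nonnormal-torsor}
If $Z$ is not normal, then its normalization is $N\cong\P^2_{k_N}$, and $q=1+cd/4$ for some $c\in\{0,1,2\}$. The surface $X$ is regular if and only if $c=2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-index}(2), $N$ is a plane and the conductor is a line $C=(x=0)$. Comparing degrees gives $[k_N:k]=2d$. Extend $\theta$ to rational sections and put $\vartheta:=x\theta$. For $a\in\OO_N$, both $x$ and $xa$ lie in $\OO_Z(1)$, so $\vartheta(a)=\theta(xa)-a\theta(x)$ is regular. Thus $\vartheta$ is a derivation $\OO_N\to\OO_N(2)$, and it has no zeros off $C$.

Write $a\in\OO_N$ as $a_0+a_1u$, with $a_0,a_1$ rational on $X$. If $\theta(a)=a_1$ is regular on $N$, then $a_0$ and $a_1$ are regular on the normal surface $X$. Hence
\[ \OO_Z=\{a\in\OO_N:\vartheta(a)\in x\OO_N(1)\}. \]
It follows that $\vartheta$ induces a nonzero derivation $\bar\vartheta:\OO_C\to\OO_C(2)$, with kernel $\OO_D:=\OO_Z/x\OO_N(-1)$. As $\OO_D$ is the kernel of a derivation, the curve $D$ is normal. The map $C\to D$ has degree $2$: the degree exceeds $1$ because $\bar\vartheta\ne0$, and it is at most the degree of $N\to X$.

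So $\sM:=\OO_C/\OO_D$ is a line bundle on $D$. Let $\OO_C(c)$ be its pull-back to $C$, so that $\deg\sM=cd$. The derivation $\bar\vartheta$ induces a nonzero map $\OO_C(c)\to\OO_C(2)$, which vanishes exactly at the zeros of $\vartheta$. Therefore $c\le2$, the zeros of $\vartheta$ are finite in number, and there are none if and only if $c=2$.

The sheaves $\OO_N(-2)$ and $\OO_C(-1)$ have no cohomology. By (T2) and \eqref{eq-rr},
\[ 2(1-q)=\chi(\OO_Z(-1))=\chi(\OO_D(-1)),\qquad 0=\chi(\OO_C(-1))=2\chi(\OO_D(-1))+cd. \]
This gives $q=1+cd/4$, and hence $c\ge0$.

Finally, $X$ is regular if and only if $N\to X$ is flat. Suppose $\vartheta(b)$ does not vanish at a given point. Any local function $a$ is of the form $a_0+a_1b$ with $a_i\in k(X)$, and $a_1=\vartheta(a)/\vartheta(b)$ is regular. So $1,b$ is a local basis of $\OO_N$ over $\OO_X$. Conversely, if $1,b$ is a local basis, the zeros of $\vartheta$ are cut out by the single equation $\vartheta(b)=0$. As they are finite in number, there are none.
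\end{proof}

For $\mathbb Q$-factorial surfaces, the next statement also follows from \cite[\S3]{tan26}.

\begin{lemma}\label{lem-quadric}
If $Z$ is normal and $q=1$, then $[k_Z:k]=d$, and $\OO_Z(1)$ embeds $Z$ as a quadric in $\P^3_{k_Z}$.
\end{lemma}
\begin{proof}
By (T2) and \eqref{eq-rr} we have $\chi(\OO_Z(j))=d(j+1)^2$, and $H^2(Z,\OO_Z(j))=0$ for $j\ge0$. For $j=0$, positivity of $\chi$ forces $H^1(Z,\OO_Z)=0$ and $[k_Z:k]=d$. We now compute over $k_Z$. The class $H$ of $\OO_Z(1)$ has $H^2=2$ and at least four independent sections. Choose four, and let $S\to Z$ be the normalized blow-up of their base ideal. On $S$ write $H=M+F$, where $F$ is effective and $M$ defines a morphism onto a nondegenerate variety $Z'\subseteq\P^3_{k_Z}$. Then $2=H^2\ge H.M\ge M^2$.

Suppose $Z'$ is a curve. By Stein factorization, $M$ comes from a line bundle with four independent sections on a normal curve with field of constants $k_Z$. This bundle has degree at least $3$, giving the contradiction $H.M\ge3$. So $Z'$ is a surface of degree at least $2$. Hence $M^2=2$, and $S$ maps birationally onto a quadric. Moreover $H.F=F^2=0$, so $F=0$ by the Hodge index theorem. We obtain a finite birational morphism $Z\to Z'$. It is an isomorphism because the Hilbert polynomials agree.
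\end{proof}

\subsection{The structure of normal surfaces with irregularity}
The main result of this section extends \cite[Thm.~1.4]{tan26} to normal surfaces. Its covers have height one, which is what ties them to the $p$-degree.

\begin{theorem}\label{thm-structure}
Let $X$ be a normal del Pezzo surface of type $(d,q)$ with $q>0$. There is a finite morphism $T\to X$ of height one, with $\OO_T(1)$ the hyperplane bundle, as in one of the following cases:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|l}
 & p & T & \deg(T/X) & [k_T:k] & q & X\\ \hline
\mathrm{(a)} & 3 & \P^2_{k_T} & 3 & 3d & 1+d/3 & \text{regular}\\
\mathrm{(b)} & 2 & \P^2_{k_T} & 2 & 2d & 1+cd/4 & \text{regular iff } c=2\\
\mathrm{(c)} & 2 & \P^2_{k_T} & 4 & 4d & 1+d/4 & \text{regular}\\
\mathrm{(d)} & 2 & \text{normal quadric} & 2 & d & 1 &
\end{array}
\]
Here $c\in\{0,1,2\}$, and in case \emph{(d)} the morphism is an $\alpha_{\OO(-1)}$-torsor.
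\end{theorem}
\begin{proof}
By duality, $h^1(X,\OO(-1))=q>0$, while $H^1(X,\OO(-m))=0$ for $m\gg0$. Take the largest $m$ with $H^1(X,\OO(-m))\ne0$. Frobenius kills this group, so a nonzero class $\xi$ in it gives an integral torsor $Z$ with $\omega_Z\cong\OO_Z(-1-m(p-1))$. By Lemma~\ref{lem-index}(1), $(p,m)$ is $(3,1)$, $(2,2)$ or $(2,1)$.

In the first two cases $T:=Z$ is a plane, so $X$ is regular by flatness, and $\chi(\OO_T)=[k_T:k]=pd$. Then (T2) and \eqref{eq-rr} give $3d=3(1-q)+4d$, respectively $2d=2(1-q)+3d$. These are case (a), and case (b) with $c=2$.

Let $(p,m)=(2,1)$. If $Z$ is not normal, Lemma~\ref{lem-nonnormal-torsor} gives (b). If $Z$ is normal and $q=1$, Lemma~\ref{lem-quadric} gives (d). Suppose that $Z$ is normal and $q\ge2$. By (T2), the kernel of $H^1(X,\OO(-1))\to H^1(Z,\OO(-1))$ is $k\xi$. Choose a class outside this kernel, with torsor $Z'$, and put $T:=Z\times_XZ'$. Then $T$ is flat of height one over $X$, integral by (T3), and has $\omega_T\cong\OO_T(-3)$. So $T$ is a plane, $X$ is regular, and
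\[ 4d=[k_T:k]=\chi(\OO_X)+2\chi(\OO_X(1))+\chi(\OO_X(2))=4(1-q)+5d. \]
This is (c).
\end{proof}

\subsection{Quadric covers in low degree}
The last two rows of the table require a closer look at case (d).

\begin{proposition}\label{prop-low}
Assume case \emph{(d)} of Theorem~\ref{thm-structure}.
\begin{enumerate}
\item If $T$ is not geometrically normal over $k_T$, then $4d\le2^r$.
\item If $T$ is geometrically normal over $k_T$, then $d\ge2$. If moreover $d=2$, then $X$ is regular and geometrically integral.
\end{enumerate}
\end{proposition}
\begin{proof}
The derivation $\theta$ acts with degree $1$ on the homogeneous coordinate ring of $T$.

(1) Being normal, $T$ is geometrically irreducible over $k_T$. So it is geometrically a double plane, with an equation $Q=\sum_{i=0}^3a_ix_i^2$ in which we may take $a_0=1$. Applying $\theta$ gives $\sum\theta(a_i)x_i^2=\lambda Q$ for a linear form $\lambda$. The sixteen monomials $x_jx_i^2$ are distinct, so $\theta(a_i)=\lambda a_i$ for each $i$. For $i=0$ this gives $\lambda=0$, and thus every $a_i$ lies in $k$. The field $k':=k_T(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ is therefore contained in $k^{1/2}$. If $[k':k_T]\le2$, then $Q=l_1^2+al_2^2$ for linear forms $l_1,l_2$ over $k_T$, and $T$ is not normal. Hence $4d\le[k':k]\le2^r$.

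(2) If $d=1$, then $k_T=k$, and $X$ is geometrically normal by flatness. This contradicts the vanishing of $q$ proved in \cite{hw}. Let $d=2$ and write $k_T=k(s)$. Since $s\notin k(X)$, we have $k(T)=k(X)\otimes_kk_T$, so $X$ is geometrically integral.

Now $X$ is regular wherever $T$ is. If $T$ is not smooth over $k_T$, its equation is $Q_0(x,y)+az^2+bw^2$ with $Q_0$ nondegenerate, and its non-smooth locus is the finite scheme $x=y=0$. If that scheme is reduced, then $T$ is regular. Otherwise $T$ is a cone over a smooth conic, with a $k_T$-rational vertex $P$. It remains to prove that $X$ is regular under $P$.

The linear form $\ell:=\theta(s)$ satisfies $\theta(\ell)=0$ and $\theta(k_T)\subseteq k\ell$. If $\ell(P)\ne0$, then $\theta$ induces a $k_T$-linear derivation without zeros on the smooth conic $\Gamma=T\cap(\ell=0)$. This would give $\Omega_{\Gamma/k_T}\cong\OO_\Gamma(1)$, which is absurd. So $\ell(P)=0$.

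Let $\m$ be the maximal ideal at $P$, and trivialize $\OO(1)$ as in \eqref{eq-ideal}. Since $\theta(k_T)\subseteq\m$ and $\theta$ has no zeros, it induces a nonzero linear functional on $\m/\m^2$. Choose affine coordinates $y_1,y_2,y_3$ centred at $P$ such that $\theta(y_1),\theta(y_2)\in\m$ and $\theta(y_3)$ is a unit. In these coordinates $T$ is defined by a quadratic form $G$. Reducing $\theta(G)=0$ modulo $\m^2$ gives $\partial G/\partial y_3=0$. Hence $G=G_0(y_1,y_2)+ey_3^2$, and $e\ne0$ because the conic is smooth. The ideal $(y_1,y_2)$ thus has colength $2$, so it equals the ideal \eqref{eq-ideal}. The maximal ideal of $X$ under $P$ therefore has two generators.
\end{proof}

\begin{proof}[Proof of necessity in Main Theorem~\emph{(2)}]
In Theorem~\ref{thm-structure}, $[k_T:k]$ is a power of $p$ not exceeding $p^r$, so $d=p^n$. The lower limits on $n$ in the first three rows hold because $q$ is an integer. Cases (a) and (b) require $r\ge n+1$. Case (a) gives the first row. Case (b) gives the second row if $c=2$, a non-regular surface in the third row if $c=1$, and a non-regular surface with $q=1$ if $c=0$. Case (c) gives a regular surface in the third row, with $r\ge n+2$. Case (d) gives $q=1$ and $r\ge n$. In that case Proposition~\ref{prop-low} shows that $r\ge2$ if $d=1$, and that $r\ge3$ if $d=2$ and $X$ is not regular.
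\end{proof}

\section{Quotients and covers}\label{sec-tools}

We now turn to existence. In this section we give one tool that produces del Pezzo surfaces, and another that raises their degree.

\subsection{Quotients by derivations}
The following standard converse to \S\ref{sec-torsors} underlies the constructions of \cite{mad} and \cite{tan26}.

\begin{proposition}\label{prop-quotient}
Let $Z$ be an integral, projective, l.c.i.\ surface over $k$ with an ample line bundle $\OO(1)$. Let $\theta$ be a $k$-derivation of degree $m\ge1$ of $\bigoplus_jH^0(Z,\OO(j))$ with $\theta^p=0$. Define $X=Z/\theta$ and sheaves $\OO_X(j)$ as the kernels of $\theta:\OO_Z(j)\to\OO_Z(j+m)$. Then the following hold away from the zeros of $\theta:\OO_Z\to\OO_Z(m)$.
\begin{enumerate}
\item $\OO_X(1)$ is a line bundle with pull-back $\OO_Z(1)$, and $Z\to X$ is an $\alpha_{\OO(-m)}$-torsor.
\item $X$ is l.c.i., and it is regular, resp.\ normal, wherever $Z$ is.
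\end{enumerate}
\end{proposition}
\begin{proof}
Since $k\OO_Z^p\subseteq\OO_X$, the scheme $X$ is of finite type and $Z\to X$ is finite. At a point $P$ that is not a zero, put $S:=\bigoplus_{j\in\Z}\OO_Z(j)_P$, and choose $b\in S_0$ with $\theta(b)$ invertible in $S$. The derivation $\partial:=\theta(b)^{-1}\theta$ has degree $0$. By Hochschild's formula $\partial^p$ is a multiple of $\partial$, and it vanishes because $\partial(b)=1$. So $1,b,\ldots,b^{p-1}$ is a basis of $S$ over $\ker\theta$ \cite[Thms.~25.5 and 27.3]{mat}. Hence $Z\to X$ is flat of degree $p$, and $\OO_X(j)$ pulls back to $\OO_Z(j)$ and is invertible. For a local generator $e$ of $\OO_X(m)$, the derivation $e^{-1}\theta$ has no zeros and its $p$th power vanishes, so it defines a free action of $\alpha_p$ with quotient $X$. These actions glue to give (1). Part (2) is flat descent; for the l.c.i.\ property see \cite{avr}.
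\end{proof}

Suppose that $\theta$ has no zeros, that $k_X=k$, and that $\omega_Z$ is numerically equivalent to $\OO_Z(-1-m(p-1))$. By (T1), $\omega_X^{-1}$ is numerically equivalent to $\OO_X(1)$, so $X$ is a del Pezzo surface. The Euler characteristic of a line bundle depends only on its numerical class, so (T2) and \eqref{eq-rr} determine the type of $X$:
\begin{equation}\label{eq-type}
pd=\OO_Z(1)^2,\qquad \chi(\OO_Z)=p(1-q)+d\sum_{i=0}^{p-1}\binom{im+1}{2}.
\end{equation}

\subsection{Raising the degree}

\begin{proposition}\label{prop-tower}
Let $X$ be a normal del Pezzo surface over $k$ of type $(d,q)$ with $q>0$. Then there is a normal del Pezzo surface $X'$ over the rational function field $k(t)$ of type $(pd,\,1+p(q-1))$. It is regular, resp.\ l.c.i., if and only if $X$ is.
\end{proposition}
\begin{proof}
Take a nonzero class $\xi=(\xi_{ij})\in H^1(X,\OO_X)$ and a cover $T$ as in Theorem~\ref{thm-structure}. As $H^1(T,\OO_T)=0$, we can write $\xi_{ij}=b_i-b_j$ with $b_i\in\OO_T$. Put $g_i:=b_i^p\in\OO_X$. Let $V\to X$ be the $\mathbb G_a$-torsor with fibre coordinates $u_i$ satisfying $u_i-u_j=\xi_{ij}$. The functions $u_i^p-g_i$ glue to a morphism $t:V\to\mathbb A^1_k$. Let $X'$ be its generic fibre.

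The local rings of $X'$ are local rings of $V$, which is smooth over $X$, and $X'$ surjects onto $X$. So $X'$ is integral and normal, and the last assertion holds. Locally $X'$ is given by $u_i^p=g_i+t$, so it is an $\alpha_p$-torsor over $X_{k(t)}$. By (T1) and (T2) with $m=0$, the sheaf $\omega_{X'}^{-1}$ is ample of degree $pd$, and $\chi(\OO_{X'})=p(1-q)$ over $k(t)$.

It remains to show that $H^0(X',\OO_{X'})=k(t)$. A global function is locally a polynomial in $u_i$ of some degree $j<p$. Its leading coefficients glue to a nonzero constant $a$. If $j>0$, comparing the coefficients of degree $j-1$ shows that $ja\xi=0$, which is false.
\end{proof}

\section{The construction of normal del Pezzo surfaces with irregularity}\label{sec-examples}

\subsection{Set-up}
In \S\ref{sec-plane} and \S\ref{sec-quadric} we fix a finite $r$ and put
\[ k':=\F_p(s_1,\ldots,s_r),\qquad k:=\F_p(s_1^p,\ldots,s_r^p),\qquad \partial_i:=\partial/\partial s_i. \]
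We take for $Z$ a plane or a quadric over $k'$. Thus $\chi(\OO_Z)=p^r$, and $\OO_Z(1)^2$ is $p^r$ or $2p^r$. Derivations that move the constants appear in Maddock's surface of degree two, and their use on a plane is due to Tanaka \cite{tan26}.

In each example, $\theta^p=0$ is checked on the variables and the $s_i$. The coefficients of the $\partial_i$ in each derivation are linearly independent forms, and every $\partial_i$ occurs in each example. So the invariant constants are killed by all $\partial_i$, which gives $k_X=k$.

\subsection{Quotients of the plane}\label{sec-plane}
Let $Z=\P^2_{k'}$, with coordinates $x,y,z$.

\begin{example}[$p=3$, $r=2$: regular of type $(3,2)$]\label{ex1}
Take $\theta=x\partial_1+y\partial_2+z^2\partial_x$. A zero must satisfy $x=y=0$, but $\theta(x/z)=z$ does not vanish there. So $Z/\theta$ is regular. By \eqref{eq-type}, $d=3$ and $9=3(1-q)+12$.
\end{example}

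\begin{example}[$p=2$, $r=2$: regular of type $(2,2)$]\label{ex2}
Take $\theta=x^2\partial_1+y^2\partial_2+z^3\partial_x$. For the same reason there are no zeros. By \eqref{eq-type}, $d=2$ and $4=2(1-q)+6$.
\end{example}

\begin{example}[$p=2$, $r=4$: regular of type $(4,2)$]\label{ex3}
Take the commuting derivations
\[ \theta=x\partial_1+y\partial_2+z\partial_3,\qquad\theta'=x\partial_2+y\partial_3+z\partial_4. \]
Their coefficient matrix has $x^2$, $z^2$ and $y^2+xz$ among its minors, so it has rank $2$ everywhere. Near any point there is thus a function $b=\sum c_is_i$, with $c_i\in\OO_{\P^2_k}$, such that $\theta(b)=0$ and $\theta'(b)$ does not vanish. Hence $\theta$ has no zeros on $Z$, and $\theta'$ has none on $Z/\theta$. Applying Proposition~\ref{prop-quotient} twice gives a regular del Pezzo surface $X$ with $d=16/4=4$ and
\[ 16=\chi(\OO_X)+2\chi(\OO_X(1))+\chi(\OO_X(2))=4(1-q)+20 . \]
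\end{example}

\begin{example}[$p=2$, $r=3$: non-regular of type $(4,2)$]\label{ex4}
Take $\theta=(xz+y^2)\partial_1+yz\,\partial_2+x^2\partial_3$, whose only zero is $P=[0:0:1]$. The surface $X=Z/\theta$ is normal, since $\OO_X=\OO_Z\cap k(X)$. The sheaf $\OO_X(1)$ is invertible, since $x,y,z$ are invariant.

Near $P$ set $z=1$, $g_1=x+y^2$ and $g_2=y$. Then $x^2=g_1^2+g_2^4$, so $s:=s_3+g_1s_1+g_2^3s_2$ is invariant. The ring $R:=\OO_{\P^2_k,P}[s]$ is regular, with parameters $g_1,g_2$ and residue field of degree $2$ over $k$. The elements $1,s_1,s_2,s_1s_2$ form an $R$-basis of $\OO_{Z,P}$. The $R$-linear map $\theta$ sends them to $0$, $g_1$, $g_2$ and $v:=g_1s_2+g_2s_1$. Therefore
\[ \OO_{X,P}=R[v]/(v^2+s_2^2g_1^2+s_1^2g_2^2), \]
a non-regular hypersurface, and the image of $\theta$ is its maximal ideal. So $X$ is l.c.i. The pull-back of $\omega_X$ is $\OO_Z(-1)$ away from $P$ by (T1), hence everywhere. Thus $X$ is a del Pezzo surface with $d=8/2=4$. The exact sequence
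\[ 0\to\OO_X\to\OO_Z\xrightarrow{\theta}\m_P\otimes\OO_X(2)\to0 \]
gives $8=2(1-q)+12-2$.
\end{example}

\subsection{Quotients of geometrically normal quadrics}\label{sec-quadric}
Let $p=2$, and use coordinates $x,y,z,w$ on $\P^3_{k'}$. In both examples $\theta$ kills the equation of $Z$, and \eqref{eq-type} gives $(d,q)=(2^r,1)$.

\begin{example}[$r=1$: regular of type $(2,1)$]\label{ex5}
Take
\[ Z=(xy+z^2+s_1w^2=0),\qquad\theta=x\partial_1+w^2\partial_y+y^2\partial_z. \]
The derivations $\partial_x,\partial_y,\partial_1$ send the equation to $y,x,w^2$. These have no common zero on $Z$, so $Z$ is regular. Since $\theta(s_1)=x$ and $\theta(y/w)=w$, a zero of $\theta$ must satisfy $x=w=0$, and then $z=0$. But $\theta(z/y)=y+zw^2/y^2$ does not vanish at that point. So $X=Z/\theta$ is regular.
\end{example}

\begin{remark}\label{rem-fs}
On the chart $w=1$ of Example~\ref{ex5} we have $s_1=xy+z^2$ and $\theta=\partial_y+y^2\partial_z$. The invariants are generated by $x$, $u=y^2$ and $v=z+y^3$. With $t=s_1^2$, this chart of $X$ is the surface
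\[ x^2u+(v^2+u^3)^2=t \]
over $\F_2(t)$, which is non-smooth along the curve $x=0$. Also, $X$ has Picard number $1$, because $Z$ is geometrically a quadric cone. The example therefore contradicts \cite[Thm.~14.1]{fs}, which asserts that regular del Pezzo surfaces of Picard number $1$ are geometrically normal when $r\le1$. It likewise contradicts the condition $r\ge2$ in \cite[Prop.~4.11]{bm}. Neither statement is used in this paper.
\end{remark}

\begin{example}[$r=2$: non-regular of type $(4,1)$]\label{ex6}
Take
\[ Z=(xy+z^2=0),\qquad\theta=w\partial_1+x\partial_2+y^2\partial_z. \]
A zero must satisfy $w=x=z=0$, but $\theta(z/y)=y$ does not vanish there. So $X=Z/\theta$ is normal and l.c.i. At the vertex, $\theta$ preserves the maximal ideal $(x/w,y/w,z/w)$, which needs three generators. By \eqref{eq-ideal}, $X$ is not regular.
\end{example}

\subsection{Examples of degree one}
Here we specialize the coefficients in Maddock's surface $X_1$ \cite[\S3.2]{mad}. The quadric then ceases to be regular, so the quotient has to be examined directly. Let $k=\F_2(a,b)$, where either $a,b$ are independent variables, or $a$ is a variable and $b=a^2$. Take
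\[ Z=(Q=0)\subseteq\P^3_k,\qquad Q=x_0^2+ax_1^2+bx_2^2+abx_3^2,\qquad\theta=\sum x_i^2\partial_{x_i}. \]
The quadric $Z$ is integral, as $a$ is not a square. Since $\theta(x_i/x_j)=x_i(x_i+x_j)/x_j$, the zeros of $\theta$ on $\P^3$ are the $\F_2$-points. None lies on $Z$, because $1,a,b,ab$ are linearly independent over $\F_2$. By \eqref{eq-type}, $X=Z/\theta$ is an l.c.i.\ del Pezzo surface of type $(1,1)$.

Over $\bar k$ write $Q=\ell^2$, and put
\[ h:=\theta(\ell)^2=x_0^4+ax_1^4+bx_2^4+abx_3^4. \]
Where $h\ne0$, the elements $1,\ell$ form a local basis of $\OO_{Z_{\bar k}}$ over $\OO_{X_{\bar k}}$ after trivializing $\OO_X(1)$. Since $\ell^2=0$, the surface $X_{\bar k}$ is there isomorphic to an open subset of the plane $(\ell=0)$. So a non-regular point of $X$ lies under a non-regular point of $Z$ at which $h=0$.

\begin{example}[$r=2$: regular of type $(1,1)$]\label{ex7}
Let $a,b$ be independent. At a non-regular point of $Z$, both $\partial_aQ=x_1^2+bx_3^2$ and $\partial_bQ=x_2^2+ax_3^2$ vanish. This forces $(x_0^2,x_1^2,x_2^2,x_3^2)=(ab,b,a,1)$ up to scaling, and there $h=ab(a+1)(b+1)\ne0$. So $X$ is regular.
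\end{example}

\begin{example}[$r=1$: non-regular of type $(1,1)$; cf.\ \cite{sch}]\label{ex8}
Let $b=a^2$. Then $Q=(x_0+ax_2)^2+a(x_1+ax_3)^2$, and $\partial_aQ$ shows that $Z$ is regular off the line $x_0=ax_2$, $x_1=ax_3$. On that line $h=(a^2+a^4)(x_2^4+ax_3^4)$, which vanishes at one point. So $X$ is regular in codimension $1$, and therefore normal. It is not regular, by the necessity proved in \S\ref{sec-normal}.
\end{example}

\subsection{Arbitrary fields}

\begin{proof}[Proof of sufficiency in Main Theorem~\emph{(2)}]
Each example above is l.c.i.\ and is defined over a rational function field over $\F_p$ in $r$ variables. Proposition~\ref{prop-tower} raises both $n$ and $r$ by one. Iterating it on Examples~\ref{ex1}--\ref{ex4} gives the first three rows. Iterating it on Examples~\ref{ex5} and~\ref{ex6} gives the fourth. The last two rows are given by Examples~\ref{ex5}, \ref{ex7} and~\ref{ex8}, together with one application of Proposition~\ref{prop-tower} to Example~\ref{ex8}. Thus each entry ``$r\ge r_0$'' of the table is realized over $k_0=\F_p(t_1,\ldots,t_{r_0})$.

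If $k$ has $p$-degree at least $r_0$, then a choice of $r_0$ elements that are $p$-independent makes $k$ a separable extension of $k_0$ \cite[\S26]{mat}. Base change along a separable extension preserves the type, normality, regularity, non-regularity and the l.c.i.\ property.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part (1) is read off from the table.

For (2), if $X$ is geometrically reduced, then $k(X)\otimes_kk_T$ is a field, so $[k_T:k]\le\deg(T/X)$. In Theorem~\ref{thm-structure} this leaves case (d) with $d\le2$, and the other cases with $d=1$. Among the latter, $q$ is an integer only in case (b) with $c=0$.

For (3), a normal del Pezzo surface is geometrically irreducible, and the multiplicity of $X_{\bar k}$ divides $d$. So surfaces of degree $1$ are geometrically integral. Example~\ref{ex5} is geometrically integral by Proposition~\ref{prop-low}(2). The first assertion now follows from the table.

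A regular surface of type $(2,1)$ falls under case (d). If it is geometrically non-reduced, Proposition~\ref{prop-low} gives $r\ge3$. Conversely, apply Proposition~\ref{prop-tower} to Example~\ref{ex7}, with $T=Z$. Since $\xi\ne0$ and $X$ is normal, $b_i\notin k(X)$, so $k(Z)=k(X)(\sqrt{g_i})$. As $Z$ is geometrically non-reduced, $g_i$ is a square in the function field of $X_{\bar k}$. The surface $X'$, given by $u_i^2=g_i+t$, is therefore geometrically non-reduced. It is regular of type $(2,1)$ over $\F_2(a,b,t)$.
\end{proof}

\section{The irregularity of non-normal del Pezzo schemes}\label{sec-nonnormal}

In this section we prove Main Theorem~(1). The main point is the following statement.

\begin{theorem}\label{thm-divisible}
If $X$ is a reduced del Pezzo scheme over any field of characteristic $p>0$, then $p-1$ divides $q$.
\end{theorem}

This is empty for $p=2$. For normal $X$ it follows from \S\ref{sec-normal}, since $1+3^{n-1}$ is even. Until the end of \S\ref{sec-congruence} we therefore assume that $p\ge3$ and that $X$ is not normal.

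\subsection{The conductor}
This subsection adapts arguments of Reid \cite[\S\S2--3]{rei} to an arbitrary field. Let $N=\coprod N_i$ be the normalization of $X$, and let $\cc$ be the conductor ideal, defining $C\subseteq N$ and $D\subseteq X$. Since $X$ is connected and non-normal, each $C_i:=C\cap N_i$ is nonempty. By Lemma~\ref{lem-index}(3), each $C_i$ is a plane conic over $k_{N_i}$, so it is either reduced or a double line. By the same lemma $\cc$ has no cohomology, so
\begin{equation}\label{eq-XD}
H^0(D,\OO_D)=k,\qquad h^1(D,\OO_D)=q.
\end{equation}

The $\OO_X$-module $\OO_N$ is maximal Cohen--Macaulay, and $X$ is Gorenstein. Hence its dual $\cc$ is maximal Cohen--Macaulay as well, and $\sHom(\cc,\OO_X)=\OO_N$. In particular $D$ is a Cohen--Macaulay curve. Dualizing the inclusions $\cc\subseteq\OO_X\subseteq\OO_N$ gives
\[ \omega_C(1)=\sExt^1(\OO_C,\OO_X)=\OO_N/\cc,\qquad \omega_D(1)=\sExt^1(\OO_D,\OO_X)=\OO_N/\OO_X, \]
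and identifies the trace $\omega_C\to\omega_D$ with the natural projection. So there is an exact sequence
\begin{equation}\label{eq-trace}
0\to\OO_D\to\OO_C=\omega_C(1)\xrightarrow{\Tr}\omega_D(1)\to0 .
\end{equation}

Let $A\subseteq B$ be the total rings of fractions of $D$ and $C$. As $\omega_D$ is torsion-free, $\OO_D=\OO_C\cap A$. Moreover $B/A$ is the dualizing module of the Artinian ring $A$. Thus at each generic point of $D$ it is faithful, has the same length as $A$, and has a simple socle.

\begin{lemma}\label{lem-dichotomy}
If $C$ is reduced, then $q=0$. Otherwise $D$ is irreducible, every $C_i$ is a double line, and the nilradical of $B$ maps onto the socle of $B/A$.
\end{lemma}
\begin{proof}
If $C$ is reduced, then $A$ is a product of fields and $B$ is free of rank $2$ over it. Since $p\ne2$, the map $b\mapsto2b-\Tr_{B/A}(b)$ has kernel $A$. It sends $\OO_C$ into the structure sheaf of the normalization $\tilde C$. So it embeds $\omega_D$ in $\OO_{\tilde C}(-1)$, and $q=h^0(D,\omega_D)=0$.

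Suppose instead that some $C_i$ is a double line, lying over the generic point $\eta$ of a component of $D$. The nilradical $J$ of $B_\eta$ is nonzero, satisfies $J^2=0$, and contains the maximal ideal of $A_\eta$. Its annihilator $I\supseteq J$ in $B_\eta$ therefore maps into the socle of $B_\eta/A_\eta$. By faithfulness $J\not\subseteq A_\eta$, so $J$ already maps onto the socle. Hence $I$ is contained in the local ring $A_\eta+J$. A factor of $B_\eta$ that is a field would give a nontrivial idempotent in $I$, so there is no such factor. Thus every component of $C$ over $\eta$ is a double line, and so is a connected component of $C$. The idempotent of $A$ belonging to $\eta$ then lies in $\OO_C\cap A=\OO_D$. By \eqref{eq-XD} it equals $1$.
\end{proof}

\subsection{Gluing along double lines}
Assume from now on that $C$ is not reduced. Then $\Lambda:=C_\red$ is a disjoint union of projective lines over the fields $k_{N_i}$. Projecting each double line from a point gives a splitting of $k$-algebras $\OO_C=\OO_\Lambda\oplus\sJ$, where $\sJ\cong\OO_\Lambda(-1)$ is the nilradical. Let $\Gamma$ be the normalization of $D_\red$, with function field $K$. We regard $\OO_\Gamma\subseteq\OO_\Lambda$ as a subring of $\OO_C$, and $K$ as a subring of $B$.

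Let $J$ be the nilradical of $B$, and let $W=(A+J)/A$ be the socle of $B/A$, a one-dimensional $K$-vector space. For $f\in K\subseteq A+J$, let $\delta(f)\in W$ be its class modulo $A$. If $f_1-g_1$ and $f_2-g_2$ lie in $A$, with $f_i\in K$ and $g_i\in J$, then so does $f_1f_2-(f_1g_2+f_2g_1)$. Hence $\delta:K\to W$ is a $k$-derivation. Let $\sW\subseteq W$ be the image of $\sJ$ in $\omega_D(1)$. By \eqref{eq-trace},
\begin{equation}\label{eq-Dred}
\OO_{D_\red}=\{f\in\OO_\Gamma:\delta(f)\in\sW\}.
\end{equation}
Since $\delta$ kills $p$th powers, $\OO_\Gamma^p\subseteq\OO_D$. So $\Gamma\to D$ is a homeomorphism, and $k_\Gamma^p\subseteq k$. For a closed point $P$, let $\m_P$ be the maximal ideal of $\OO_{\Gamma,P}$, and put $\rho_P:=\dim_k\OO_{\Gamma,P}/\OO_{D_\red,P}$.

\begin{proposition}\label{prop-gluing}
With this notation, the following hold.
\begin{enumerate}
\item $\sW\cong\omega_\Gamma(1)$, and $\m_P^{-1}\sW_P\not\subseteq\sW_P+\delta(\OO_{\Gamma,P})$ for every $P$.
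\item $q=1+\deg\sW+\sum_P\rho_P$.
\item $\deg\sW\equiv-1\pmod{p-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In \eqref{eq-trace} we have $\OO_C=\sHom_D(\OO_C,\omega_D(1))$, and the trace is evaluation at $1$. The ideal $\sJ$ is its own annihilator, so it corresponds to $\sHom_D(\OO_\Lambda,\omega_D(1))$. On it the trace factors as
\[ \sHom_D(\OO_\Lambda,\omega_D(1))\to\sHom_D(\OO_\Gamma,\omega_D(1))\to\omega_D(1). \]
The first map is surjective, because $\OO_\Gamma\subseteq\OO_\Lambda$ is locally split. The second is injective, because $\OO_\Gamma/\OO_{D_\red}$ has finite length. So $\sW=\sHom_D(\OO_\Gamma,\omega_D(1))=\omega_\Gamma(1)$. This description also shows that $\sW_P$ is the largest $\OO_{\Gamma,P}$-submodule of $W$ contained in $\omega_D(1)_P$. Hence $\m_P^{-1}\sW_P\not\subseteq\omega_D(1)_P$. On the other hand, $\sW+\delta(\OO_\Gamma)$ is the image of $\sJ+\OO_\Gamma\subseteq\OO_C$, so it lies in $\omega_D(1)$.

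(2) The nilradical of $\OO_D$ is the kernel of $\sJ\to\sW$, and $\chi(\sJ)=0$. By \eqref{eq-XD},
\[ 1-q=\chi(\OO_{D_\red})-\chi(\sW)=\chi(\OO_\Gamma)-\sum\rho_P-\chi(\sW)=-\deg\sW-\sum\rho_P. \]

(3) As $k_\Gamma/k$ is purely inseparable, $\Gamma_{\bar k}$ is irreducible. Its multiplicity $\mu$ is a power of $p$. Let $\bar\Gamma$ be the normalization of its reduction. It is dominated by $(C_1)_\red\times_{k_{N_1}}\bar k=\P^1_{\bar k}$, on which $\OO(1)$ has degree $1$. So $\bar\Gamma\cong\P^1_{\bar k}$, and $\OO(1)$ has degree $1$ on it. Theorem~\ref{thm-pw}, applied to $\Gamma$, now gives
\[ \deg\sW=\mu\,\bigl(-2+(p-1)\deg E+1\bigr)\equiv-1\pmod{p-1}.\qedhere \]
\end{proof}

\subsection{A congruence for derivations with poles}\label{sec-congruence}
It remains to treat the numbers $\rho_P$.

\begin{lemma}\label{lem-local}
Let $(O,\m)$ be the local ring at a closed point of a regular curve over $k$, with fraction field $K$. Let $\delta$ be a $k$-derivation of $K$ such that $\m^{-1}\not\subseteq O+\delta(O)$. Then $p-1$ divides $\dim_kO/\{f\in O:\delta(f)\in O\}$.
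\end{lemma}
\begin{proof}
Recall that $p\ge3$. Let $v$ be the valuation and $\kappa$ the residue field. Since $\Omega_{O/k}$ is finitely generated, $\delta$ lowers valuations by a bounded amount. So for $i,j\ge0$ the numbers
\[ \rho(i,j):=\dim_k\,\m^i/\{f\in\m^i:\delta(f)\in\m^{-j}\} \]
are finite. We must show that $p-1$ divides $\rho(0,0)$.

We first prove a symmetry. By hypothesis, there is a $k$-linear map $\lambda:K\to k$ that vanishes on $O+\delta(O)$ but not on $\m^{-1}$. The $O$-module $\{w\in K:\lambda(\m^jw)=0\}$ contains $\m^{-j}$ but not $\m^{-j-1}$, so it equals $\m^{-j}$. Hence $\rho(i,j)$ is the rank of the bilinear form $(f,g)\mapsto\lambda(g\,\delta(f))$ on $\m^i\times\m^j$. This form is skew-symmetric on $O$, because $\lambda(\delta(fg))=0$. Therefore
\begin{equation}\label{eq-symmetry}
\rho(0,1)=\rho(1,0).
\end{equation}

Next we compute $\rho(i,j)$ modulo $p-1$. For $a,l\ge0$, let $V(a,l)$ be the image of $\{f\in\m^a:\delta(f)\in\m^{a-l}\}$ in $\m^a/\m^{a+1}$. Filtering by the valuation gives
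\begin{equation}\label{eq-sum}
\rho(i,j)=\sum_{a\ge i}\bigl([\kappa:k]-\dim_kV(a,a+j)\bigr).
\end{equation}
The space $V(0,l)$ is a subfield of $\kappa$ containing $k\kappa^p$, so it contains the separable closure of $k$ in $\kappa$. Let $e$ be the degree of this separable closure over $k$. Then $[\kappa:k]/e$ and $\dim_kV(0,l)/e$ are powers of $p$.

The set $G_l:=\{f\in K^\times:v(\delta(f)/f)\ge-l\}$ is a group containing all $p$th powers, so $v(G_l)$ is $\Z$ or $p\Z$. These groups increase with $l$, and $v(G_l)=\Z$ for large $l$. Thus there is an integer $n\ge0$ such that, for $l\ge1$, we have $v(G_l)=p\Z$ exactly when $l\le n$. If $a\notin v(G_l)$, then $V(a,l)=0$. If $a\in v(G_l)$, then multiplication by an element of $G_l$ of valuation $a$ gives $V(0,l)\cong V(a,l)$.

After division by $e$, the term of \eqref{eq-sum} with index $a$ is therefore congruent to $1$ modulo $p-1$ if $p\nmid a$ and $a+j\le n$, and to $0$ otherwise. Let $\nu(b)$ be the number of integers $a$ with $1\le a\le b$ and $p\nmid a$. We obtain
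\[ \rho(0,0)/e\equiv\rho(1,0)/e\equiv\nu(n),\qquad\rho(0,1)/e\equiv\nu(n-1)\pmod{p-1}. \]
The difference $\nu(n)-\nu(n-1)$ is $0$ or $1$, and by \eqref{eq-symmetry} it is divisible by $p-1\ge2$. So it is $0$, which means that $p$ divides $n$. Then $\nu(n)=(p-1)n/p$ is divisible by $p-1$, and hence so is $\rho(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-divisible}]
By Lemma~\ref{lem-dichotomy} we may assume that $C$ is not reduced. Trivialize $\sW$ at a closed point $P$. By \eqref{eq-Dred} and Proposition~\ref{prop-gluing}(1), Lemma~\ref{lem-local} applies and shows that $p-1$ divides $\rho_P$. Parts (2) and (3) of that proposition now give $q\equiv0\pmod{p-1}$.
\end{proof}

\subsection{Reid's surfaces}
To finish the proof of Main Theorem~(1), we check that the construction of \cite[\S4]{rei} works over any field $k$ of characteristic $p\ge2$.

\begin{proposition}[Reid]
For all $d,n\ge1$, there is a geometrically integral, non-normal del Pezzo surface over $k$ of type $(d,\,n(p-1))$.
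\end{proposition}
\begin{proof}
Let $N=\P(1,1,d)$, with coordinates $x,y,z$, and let $C$ be twice the ruling $(x=0)$. Then $\omega_N(C)$ is the inverse of an ample line bundle of self-intersection $d$, and $\OO_N(-C)$ has no cohomology. The curve $C$ has the two charts $k[u,\varepsilon]/(\varepsilon^2)$ and $k[u_1,\varepsilon_1]/(\varepsilon_1^2)$, where $u=z/y^d$, $\varepsilon=x/y$, $u_1=1/u$ and $\varepsilon_1=\varepsilon/u$. Let $\OO_D\subseteq\OO_C$ be the subring of regular functions of the form
\[ f+u^{-pn}\,\frac{df}{du}\,\varepsilon=f-u_1^{pn+1}\,\frac{df}{du_1}\,\varepsilon_1,\qquad f\in k(u). \]
Then $D$ is a rational curve with a single singular point, at $u=0$. Its arithmetic genus is the number of exponents $1\le i\le pn$ prime to $p$, namely $n(p-1)$.

Let $\OO_X\subseteq\OO_N$ be the preimage of $\OO_D$. It contains $k\OO_N^p$, so it defines a proper, geometrically integral surface $X$ with normalization $N$, and $h^1(X,\OO_X)=n(p-1)$. The sheaf $\OO_N/\OO_X=\OO_C/\OO_D$ is torsion-free of rank $1$ on $D$, so $X$ is Cohen--Macaulay. Dualizing $0\to\OO_N(-C)\to\OO_X\to\OO_D\to0$ shows that $\omega_X$ is the kernel of the surjection $\omega_N(C)\to\omega_C\to\omega_D$.

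On either chart, dropping the subscripts, $\OO_D$ consists of functions $f+af'\varepsilon$, where $a$ is a rational function whose derivative $a'$ is regular. The map $f+g\varepsilon\mapsto(a'f+g)\,du$ is then a generator $\sigma$ of $\omega_C=\sHom_{\P^1}(\OO_C,\omega_{\P^1})$. It sends $f+af'\varepsilon$ to the exact form $d(af)$, which has no residues for any $f\in k(u)$. So $\sigma$ has trace zero in $\omega_D$. The induced map $\OO_C/\OO_D\to\omega_D$, $b\mapsto\Tr(b\sigma)$, is a surjection between torsion-free sheaves of rank $1$, hence an isomorphism. A local lift of $\sigma$ to a generator of $\omega_N(C)$ therefore generates $\omega_X$. Thus $\omega_X$ is invertible, with pull-back $\omega_N(C)$, and $X$ is a del Pezzo surface of degree $d$.
\end{proof}

\begin{remark}\label{rem-nonreduced}
Reducedness cannot be dropped from Theorem~\ref{thm-divisible}. Let $S$ be the product of $\P^1$ with a smooth curve of genus $g$, and let $H$ be an ample divisor of degree $1$ on the rulings. Then $\omega_S(H)$ has no cohomology. Let $X$ be the square-zero extension with $\OO_X=\OO_S\oplus\omega_S(H)$. By duality $\omega_X\cong\OO_X\otimes\OO_S(-H)$, so $X$ is a del Pezzo scheme with $q=g$.
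\end{remark}

\section{Future research directions}

\begin{question}
Which types occur over a given field for del Pezzo surfaces that are l.c.i.\ but not normal? In particular, is $q=0$ for all of them when $p\ge5$?
\end{question}

For normal surfaces, the Main Theorem shows that the l.c.i.\ hypothesis does not change the answer. For non-normal surfaces, one would need to express it in terms of the derivation $\delta$ of \S\ref{sec-nonnormal}.

\begin{question}
What are the isomorphism classes of normal del Pezzo surfaces with irregularity over a field of $p$-degree $1$?
\end{question}

These are the ones that arise from fibrations over curves. By the Main Theorem they exist only in characteristic $2$, and are either regular of type $(2,1)$ or non-regular of type $(1,1)$.

\end{document}
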